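\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\La}{\Lambda}
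\newcommand{\Th}{\Theta}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\title[Continuity of Schwartz $\kappa$-densities]{Continuity of Schwartz
$\kappa$-densities on the moduli space of stable rank $2$ bundles of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus $\ge 2$ with a rational point over a $p$-adic field.
Kazhdan and Polishchuk showed that for $\Re(\kappa)\ge 1/2$, Schwartz
$\kappa$-densities on the stack of rank $2$ bundles on $C$ with fixed odd determinant
give bounded densities on the moduli space of stable bundles, provided certain schemes
have rational singularities. We give a short proof that does not need this hypothesis
and yields continuity in every genus. It uses Hecke modifications to reduce the problem
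to one integral over $\P^1\times\P^1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a non-archimedean local field of characteristic zero, and $C$ is a
smooth projective geometrically connected curve over $k$, of genus $g\ge 2$, with
$C(k)\neq\emptyset$.

Two spaces of half-densities appear in the analytic Langlands program (see \cite{EFK},
\cite{BK}): the Schwartz space of the stack of bundles, defined as in \cite{GK}, and the
$L^2$-space of the moduli space of stable bundles. To compare them, one has to control
Schwartz densities near the bundles that are stable but not very stable.

For a line bundle $\La$ of odd degree on $C$, let $\Bun_\La$ be the stack of rank $2$
bundles $E$ with an isomorphism $\det E\simeq\La$, and let
$\MM_\La\supset\MM_\La^{vs}$ be the moduli spaces of stable and of very stable bundles.
For $\Re(\kappa)\ge 1/2$, Braverman, Kazhdan and Polishchuk \cite{BKP} showed that
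orbital integrals define a map
$$\pi_\kappa:\SS(\Bun_\La,|\om|^\kappa)\to C^\infty(\MM^{vs}_\La(k),|\om|^\kappa).$$
Kazhdan and Polishchuk \cite{KP} made two conjectures about its image.

\medskip
\noindent
{\bf Conjecture A}. {\it If $\kappa=1/2$ or $\Re(\kappa)>1/2$, then every density in
the image of $\pi_\kappa$ is the restriction of a continuous section of $|\om|^\kappa$
over $\MM_\La(k)$.}

\medskip
\noindent
{\bf Conjecture A'}. {\it If $\Re(\kappa)\ge 1/2$, then every density in the image of
$\pi_\kappa$ is the restriction of a bounded distribution on $\MM_\La(k)$, and so is
square integrable when $\kappa=1/2$.}

\medskip

Here a distribution is called bounded if, in local trivializations, it is dominated by
a multiple of the $L^1$-norm of the test function.

The main theorem of \cite{KP} (Theorem 3.2 there) derives Conjecture A', and for $g=2$
also the case $\kappa=1/2$ of Conjecture A, from a geometric statement, Conjecture B.
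The latter says that for each stable $E$ of rank $2$ and degree $2g-1$, the scheme of
pairs $(\xi,s)$, with $\xi$ a line bundle of degree $0$ and $s\in\P H^0(E\ot\xi)$, is
irreducible of dimension $g$ and has rational singularities. It is verified in \cite{KP}
in genus $2$ and for non-hyperelliptic curves of genus $3$, and Debarre \cite{D} proved
the assertions on irreducibility and dimension in general. The derivation in \cite{KP}
uses the flips of Bertram \cite{Bertram} and Thaddeus \cite{Thaddeus}, the theorem of
Aizenbud and Avni \cite{AA}, an analysis of special divisors, and results on
coinvariants from \cite{BKP}.

We prove, in Theorem \ref{main-thm}, that the densities in the image of $\pi_\kappa$
extend continuously to $\MM_\La(k)$ whenever $\Re(\kappa)\ge 1/2$. Thus Conjectures A
and A' hold for $C$, and both conclusions of \cite[Thm.\ 3.2]{KP} are true without its
hypothesis. Conjecture B is neither used nor proved here.

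The proof needs none of the four ingredients just listed. Any bundle can be made stable
by repeated Hecke modifications at two points $x\neq y$. So it is enough to show that
the corresponding Hecke operator preserves continuity of half-densities on the moduli
spaces of stable bundles. This operator is an integral over $\P^1\times\P^1$, whose
integrand is at most a constant times $1/\max_i|s_i|$ for some forms $s_i$ of bidegree
$(2,2)$. These forms have finitely many common zeros, and at each of them some $s_i$
vanishes only to first order. An elementary estimate then gives uniform convergence.
Beyond the foundations of moduli of bundles, the only result we quote is that the
anticanonical bundle of $\MM_\La$ is the square of a globally generated line bundle.

Hecke operators on half-densities come from \cite{EFK} and \cite{BK}, and rest on an
isomorphism of Beilinson and Drinfeld \cite{BD}. Induction on the degree of instability
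is also used in \cite{BKP} and \cite{KP}, with a different induction step. The work
closest to our method is \cite{P}. There Polishchuk proves that Hecke operators for
$\PGL_2$ are bounded and compact on $L^2$, using estimates of their kernels near
unstable modifications. He also announces the square integrability of Schwartz
half-densities for $\PGL_2$ (the $L^2$-property of \cite{KP2}). We do not use the
results of \cite{P}.

\section{Fiber integrals of Schwartz $\kappa$-densities}

\subsection{Background on densities and on rank $2$ bundles}\label{background-sec}

Given a line bundle $L$ on a smooth $k$-variety $Y$, we get a complex line bundle
$|L|^\kappa$ on $Y(k)$ by applying $|\cdot|^\kappa$ to the transition functions. The
absolute value of a section of $|L|^\kappa$ is a nonnegative section of
$|L|^{\Re(\kappa)}$. We write $\SS(Y(k),\cdot)$ for locally constant sections with
compact support. The absolute value on $k$ is the normalized one, and the ring of
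integers $O\sub k$ has volume $1$, so a ball of radius $r$ has volume $\le r$. The
letter $c$ denotes positive constants, which may change from line to line.

Recall that $\Bun_\La$ is a smooth stack with affine diagonal, and is an increasing
union of open substacks $[X/\GL_N]$ with $X$ a smooth variety. Its canonical bundle
$\om$ has fibers $\det R\Gamma(C,\ad E)$, and its unstable locus has codimension $g$.
The stable locus is a $\mu_2$-gerbe over $\MM_\La$, which is a smooth projective variety
carrying a universal bundle. Over this locus $\om$ is the pull-back of the canonical
bundle of $\MM_\La$, which we also denote by $\om$. We will use the following
observation several times.

\medskip
\noindent
$(*)$ {\it If $A$ and $B$ are line bundles with $\deg B=\deg A+1$, then
$\dim\Ext^1(B,A)=g$, and every nonsplit extension of $B$ by $A$ is stable.}
\medskip

\noindent
The first assertion is Riemann--Roch. For the second, a destabilizing line subbundle
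would map isomorphically onto $B$.

Over $\ov{k}$, the Picard group of $\MM_\La$ is freely generated by a line bundle $\Th$
with
$$\Th^{-2}\simeq\om$$
(Ramanan \cite{R}), and $\Th$ is globally generated, in fact very ample (Brivio--Verra
\cite{BV}). Since $C(k)\neq\emptyset$, we have $\MM_\La(k)\neq\emptyset$ by $(*)$, so
the Galois invariant class $\Th$ is defined over $k$. Fix a basis $(\theta_i)$ of
$H^0(\MM_\La,\Th)$. As the unstable locus has codimension $\ge 2$, the bundle $\Th$, the
isomorphism $\Th^{-2}\simeq\om$ and the sections $\theta_i$ extend uniquely to the smooth
stack $\Bun_\La$. So they can be pulled back to the base of any family of bundles. Set
$$\rho:=\max_i|\theta_i|.$$
On the $k$-points of such a base, $\rho$ is a continuous section of $|\om|^{-1/2}$. On
$\MM_\La(k)$ it is positive and locally constant.

\subsection{Fiber integrals for varieties}

Let $h:Y\to Z$ be a smooth morphism of smooth varieties, and $L$ a line bundle on $Z$.
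For a continuous section $\varphi$ of $|\om_h|\ot|h^*L|^\kappa$, we denote by
$h_*\varphi$ the section of $|L|^\kappa$ obtained by integrating over the $k$-points of
each fiber, when these integrals converge. Locally on $Y(k)$ the map $h$ is a
projection. Hence $h_*\varphi$ is continuous if $\varphi$ has compact support, and $h_*$
takes Schwartz sections to Schwartz sections.

\begin{definition}
We call $\varphi$ {\it tame} if $h_*|\varphi|$ is everywhere finite and continuous.
\end{definition}

\begin{lemma}\label{domination-lem}
Let $\varphi$ be tame, and let $\psi$ be a continuous section with
$|\psi|\le c|\varphi|$. Then $\psi$ is tame and $h_*\psi$ is continuous.
\end{lemma}

\begin{proof}
We may assume that $L$ is trivial. Exhausting $Y(k)$ by compact open subsets, we see
that the push-forward of a nonnegative continuous section is lower semicontinuous. If
$\psi\ge 0$, this applies to $\psi$ and to $c|\varphi|-\psi$. The sum of their
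push-forwards is finite and continuous, so each of them is. The general case follows by
considering $|\psi|$ and the positive and negative parts of the real and imaginary parts
of $\psi$.
\end{proof}

The next statement is the only estimate we need. Let $Q=\P^1\times\P^1$. Since
$\om_Q^{-1}\simeq\OO(2,2)$, a section $s$ of $\OO(2,2)$ gives a density $|s|^{-1}$ away
from its zeros.

\begin{prop}\label{integral-prop}
Let $U$ be a smooth variety, and let $(s_i)$ be finitely many sections of $\OO(2,2)$ on
$U\times Q$. Assume that for each $t\in U(k)$ the forms $s_{i,t}$ have finitely many
common zeros in $Q(\ov{k})$, and that there is no point at which all of them vanish to
order $\ge 2$. Then the function
$$t\mapsto\int_{Q(k)}\frac{1}{\max_i|s_{i,t}|}$$
is finite and continuous on $U(k)$.
\end{prop}

\begin{proof}
First, let $R\in k[u]$ be a nonzero polynomial of degree $\le d$, and let $\|R\|$ be the
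largest absolute value of its coefficients. Then
\begin{equation}\label{sublevel-eq}
\vol\{u\in O : |R(u)|\le\eps\}\le dr,\quad\text{where } r=(\eps/\|R\|)^{1/d}.
\end{equation}
Indeed, otherwise this set would contain $d+1$ points at mutual distances $>r$, and
Lagrange interpolation would give $\|R\|<\eps r^{-d}=\|R\|$.

Now fix $t_0\in U(k)$ and $z\in Q(k)$, and choose affine coordinates $u,v$ on the two
factors, centered at $z$. The $s_{i,t}$ become polynomials of degree $\le 2$ in each
variable, and the integrand becomes $\rho_t^{-1}|du\,dv|$ with
$\rho_t=\max_i|s_{i,t}(u,v)|$. We claim that for a small ball $D\sub O$ around $0$, all
$t$ near $t_0$ and all $\eps>0$, the set
$\Sigma_{t,\eps}=\{(u,v)\in D^2:\rho_t\le\eps\}$ satisfies
\begin{equation}\label{volume-eq}
\vol(\Sigma_{t,\eps})\le c\,\eps^{9/8}.
\end{equation}

This is clear unless $z$ is a common zero of the $s_{i,t_0}$. In that case, after
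possibly exchanging $u$ and $v$, one of the sections $a=s_i$ has
$\partial_v a_{t_0}(z)\neq 0$. By continuity of the difference quotient,
$$|v-v'|\le c\,|a_t(u,v)-a_t(u,v')|$$
for $u,v,v'\in D$ and $t$ near $t_0$, if $D$ is small. So each slice of
$\Sigma_{t,\eps}$ with fixed $u$ has volume $\le c\eps$.

Since the common zeros are finite in number, some $k$-linear combination $b$ of the
$s_i$ is such that the curves $a_{t_0}=0$ and $b_{t_0}=0$ in $Q$ have no common
component. Let $R_t(u)$ be the resultant of $a_t$ and $b_t$, viewed as binary quadratic
forms on the second factor. It has degree $\le 8$, and $R_{t_0}\neq 0$, so $\|R_t\|$ is
constant near $t_0$. The resultant is a combination of $a_t$ and $b_t$ with polynomial
coefficients, so $|R_t(u)|\le c\rho_t(u,v)$ on $D^2$. By \eqref{sublevel-eq}, the
projection of $\Sigma_{t,\eps}$ to the $u$-axis has volume $\le c\eps^{1/8}$. This proves
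\eqref{volume-eq}.

The nonzero values of $\rho_t$ lie in a geometric progression. Summing
\eqref{volume-eq} over them, we find that the integral over $\Sigma_{t,\eps}$ is at most
$c\eps^{1/8}$, uniformly in $t$. On the other hand, the function equal to $\rho_t^{-1}$
where $\rho_t>\eps$, and to $0$ elsewhere, is locally constant in $(t,u,v)$. So near
$t_0$ the integral over any compact open subset of $D^2$ is a uniform limit of locally
constant functions of $t$. It remains to partition $Q(k)$ into finitely many such
subsets.
\end{proof}

\subsection{Fiber integrals for the stack and a reduction to half-densities}

By a {\it chart} we mean a smooth variety $S$ with a smooth morphism $f:S\to\Bun_\La$.
On $S(k)$ we consider the line bundle
$$D_\kappa:=|\om_f|\ot|f^*\om|^\kappa.$$
The stable locus $S^{st}\sub S$ maps smoothly to $\MM_\La$. For a section $\varphi$ of
$D_\kappa$, we write $I(\varphi)$ for the push-forward of $\varphi|_{S^{st}}$ under this
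map, and tameness of $\varphi$ refers to the same map.

By definition, an element $\mu\in\SS(\Bun_\La,|\om|^\kappa)$ is represented by some
$\varphi\in\SS(X(k),D_\kappa)$, for a chart of the form $X\to[X/\GL_N]\sub\Bun_\La$. The
density $\pi_\kappa(\mu)$ is the push-forward of $\varphi$ over $\MM^{vs}_\La$ in the
sense of distributions (see \cite{BKP}). If $\varphi$ is tame, Fubini's theorem gives
\begin{equation}\label{pi-I-eq}
\pi_\kappa(\mu)=I(\varphi)|_{\MM_\La^{vs}(k)}.
\end{equation}

\begin{definition}
A bundle $E\in\Bun_\La(k)$ is {\it good} if there are a chart $f:S\to\Bun_\La$, a point
$s\in S(k)$ with $f(s)\simeq E$, and a tame nonnegative $\varphi\in\SS(S(k),D_{1/2})$
with $\varphi(s)>0$.
\end{definition}

Every $E$ lifts to a $k$-point of some chart, by Hilbert's Theorem 90. So stable bundles
are good: one can take $\varphi$ with compact support in $S^{st}(k)$.

\begin{lemma}\label{reduction-lem}
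Assume that all bundles in $\Bun_\La(k)$ are good, and let $\Re(\kappa)\ge 1/2$. Then for
every chart $X$, every $\psi\in\SS(X(k),D_\kappa)$ is tame.
\end{lemma}

\begin{proof}
Let $\xi\in X(k)$, and choose $(S,s,\varphi)$ as in the definition for the corresponding
bundle. The variety $W=X\times_{\Bun_\La}S$ is a chart, is smooth over $X$ and over $S$,
and has a $k$-point $w$ above $(\xi,s)$. Take a nonnegative $\chi\in\SS(W(k),D_{1/2})$,
positive at $w$ and supported over the set $\{\varphi>0\}$. Then
$\pr_{S*}\chi\le c\varphi$, so $\pr_{S*}\chi$ is tame by Lemma \ref{domination-lem}. By
Tonelli's theorem,
$$I(\pr_{X*}\chi)=I(\chi)=I(\pr_{S*}\chi).$$
Thus $\pr_{X*}\chi$ is tame, nonnegative, and positive at $\xi$. Adding finitely many
such sections, we get a tame nonnegative $\varphi_0\in\SS(X(k),D_{1/2})$ that is positive
on the support of $\psi$.

Now $\rho^{2\kappa-1}\psi$ is a continuous section of $D_{1/2}$ over $X^{st}(k)$. Since
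$\rho$ is continuous on all of $X(k)$ and $\Re(2\kappa-1)\ge 0$, we have
$|\rho^{2\kappa-1}\psi|\le c\varphi_0$. So $\rho^{2\kappa-1}\psi$ is tame by Lemma
\ref{domination-lem}. The factor $\rho^{2\kappa-1}$ is the pull-back of a nowhere
vanishing locally constant section on $\MM_\La(k)$, so $\psi$ is tame as well.
\end{proof}

\section{From Hecke modifications to continuity of Schwartz $\kappa$-densities}

\subsection{The Hecke correspondence at two points}

The set $C(k)$ is a nonempty one-dimensional manifold, so we can fix distinct points
$x,y\in C(k)$. Set $\La'=\La(-x-y)$. For $E\in\Bun_\La$ and lines $u\sub E_x$,
$v\sub E_y$ in the fibers of $E$, let
$$E_{u,v}:=\ker(E\to E_x/u\oplus E_y/v).$$
The triples $(E,u,v)$ form a stack $\HH$ with two projections
$$\Bun_\La\xleftarrow{\ p\ }\HH\xrightarrow{\ q\ }\Bun_{\La'},\qquad
p(E,u,v)=E,\quad q(E,u,v)=E_{u,v}.$$
Both are $\P^1\times\P^1$-bundles, because $E$ is recovered from $F=E_{u,v}$ and the
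lines $u'=\ker(F_x\to E_x)$ and $v'=\ker(F_y\to E_y)$, which can be arbitrary.

After a choice of a tangent vector at $x$, we have $u'\simeq E_x/u$ and
$F_x/u'\simeq u$. So the relative tangent lines $\Hom(u,E_x/u)$ and $\Hom(u',F_x/u')$ are
dual to each other. The same holds at $y$, hence $\om_q\simeq\om_p^{-1}$. From
$p^*\om\ot\om_p\simeq\om_\HH\simeq q^*\om\ot\om_q$ we get the Beilinson--Drinfeld
isomorphism
\begin{equation}\label{BD-eq}
q^*\om\simeq p^*\om\ot\om_p^2.
\end{equation}
In other words, the pull-back of a half-density under $q$ can be integrated along the
fibers of $p$. We use this to prove the following result.

\begin{theorem}\label{main-thm}
Let $C$ have genus $g\ge 2$ and a $k$-point, let $\La$ have odd degree, and let
$\Re(\kappa)\ge 1/2$. For every chart $X$ of $\Bun_\La$ and every
$\varphi\in\SS(X(k),D_\kappa)$, the integral $I(\varphi)$ converges absolutely at each
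point of $\MM_\La(k)$ and is a continuous section of $|\om|^\kappa$. Consequently, every
density in the image of $\pi_\kappa$ extends continuously to $\MM_\La(k)$, and
Conjectures A and A' hold for $C$.
\end{theorem}

We prove it in Sec.\ \ref{proof-sec}, after checking that the fibers of $p$ over stable
bundles satisfy the hypotheses of Proposition \ref{integral-prop}.

\subsection{Unstable modifications of a stable bundle}

In this subsection the ground field is $\ov{k}$. Let $E\in\Bun_\La$ be stable, of degree
$2n+1$, and let $Q_E=\P(E_x)\times\P(E_y)$ be the fiber of $p$ over $E$. By
\eqref{BD-eq}, we have $q^*\Th|_{Q_E}\simeq\OO(2,2)$. So the sections $\theta_i$ on
$\Bun_{\La'}$ give forms $s_i=q^*\theta_i|_{Q_E}$ of bidegree $(2,2)$.

Line subsheaves of $E$ have degree $\le n$. Those of degree $n$ are therefore subbundles,
and we call them {\it maximal}. Since $E_{u,v}$ has degree $2n-1$, it is unstable exactly
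when it contains a maximal subbundle $A\sub E$, that is, when $(u,v)=(A_x,A_y)$. As $\Th$
is globally generated on $\MM_{\La'}$, all common zeros of the $s_i$ are of this form.

The first lemma is classical (see \cite{LN}); we include a proof.

\begin{lemma}\label{finite-lem}
The bundle $E$ has finitely many maximal subbundles. Hence $E_{u,v}$ is stable for all
but finitely many $(u,v)\in Q_E$.
\end{lemma}

\begin{proof}
If $A\neq A'$ are maximal, then $A\oplus A'\to E$ is injective and degenerates at exactly
one point $w\in C$, so $AA'\simeq\La(-w)$. Moreover $A\not\simeq A'$. Otherwise a nonzero
linear combination of the two embeddings would vanish at $w$, and would give a subsheaf
$A(w)\sub E$ of degree $n+1$.

Now fix two distinct maximal subbundles $A_1,A_2$, if there are any. Then
$\xi=A_1A_2^{-1}$ is nontrivial of degree $0$. Any other maximal $A$ satisfies
$AA_j\simeq\La(-w_j)$ for some points $w_1,w_2$, and so $\xi(w_1)\simeq\OO(w_2)$. By
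Riemann--Roch,
$$h^0(K_C\xi^{-1}(-w_1))=g-1=h^0(K_C\xi^{-1}).$$
Thus $w_1$ is one of the finitely many base points of the nonempty linear system
$|K_C\xi^{-1}|$. The point $w_1$ determines the isomorphism class of $A$, and hence $A$
itself.
\end{proof}

\begin{lemma}\label{order-lem}
There is no point of $Q_E$ at which all the $s_i$ vanish to order $\ge 2$.
\end{lemma}

\begin{proof}
Suppose $z$ is such a point. Then $z=(A_x,A_y)$ for a maximal subbundle $A$. Set $B=E/A$.
Since $\OO(x)\not\simeq\OO(y)$, we may assume, exchanging $x$ and $y$ if necessary, that
$B(-x)\not\simeq A$. Put
$$A'=A(-y),\qquad B'=B(-x),\qquad V=\Ext^1(B',A').$$
Then $\deg A'=n-1$, $\deg B'=n$ and $\Hom(B',A)=0$.

We first compute the $\theta_i$ on $V$. By $(*)$, the universal extension
$$0\to A'\boxtimes\OO(1)\to\FF\to B'\boxtimes\OO\to 0$$
on $C\times\P V$ defines a morphism $j:\P V\to\MM_{\La'}$. The bundle $\ad\FF$ has a
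filtration with quotients $A'B'^{-1}\boxtimes\OO(1)$, $\OO$ and
$B'A'^{-1}\boxtimes\OO(-1)$. Taking the determinant of cohomology, as in the proof of
\cite[Lem.\ 3.4]{KP}, we find that $j^*\om$ has degree
$\chi(A'B'^{-1})-\chi(B'A'^{-1})=-2$. So $j^*\Th\simeq\OO(1)$, and the $j^*\theta_i$ are
linear forms $\ell_i$ on $V$. They have no common zero in $\P V$, so they span $V^*$. It
follows that the pull-back of $\Th$ under $V\to\Bun_{\La'}$ has a trivialization over
$V\setminus\{0\}$ in which $\theta_i=\ell_i$. This trivialization extends to $V$, since
$\dim V=g\ge 2$.

Next, consider the line $\{A_x\}\times\P(E_y)$ through $z$, and identify the complement
of $z$ in it with $\A^1$. The bundle $G=\ker(E\to E_x/A_x)$ is an extension of $B'$ by
$A$. For $v\in\A^1$, that is, for $v\neq A_y$, its subsheaf $E_{A_x,v}$ is an extension
$$0\to A'\to E_{A_x,v}\to B'\to 0,$$
whose push-out along $A'\sub A$ is $G$. The classes of these extensions give a morphism
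$e:\A^1\to V$, through which $q|_{\A^1}$ factors. This morphism is injective. Indeed, if
$e(v_1)=e(v_2)$, then by taking push-outs we get an automorphism of the extension $G$
carrying $E_{A_x,v_1}$ onto $E_{A_x,v_2}$. It is the identity because $\Hom(B',A)=0$, so
$v_1=v_2$.

On our line the $s_i$ are sections of $\OO(2)$ vanishing to order $\ge 2$ at $z$. So they
are constant in any trivialization over $\A^1$. This means that all the functions
$\ell_i\circ e$ are constant. Since the $\ell_i$ span $V^*$, the map $e$ is constant, a
contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{main-thm}}\label{proof-sec}

Let $\EE$ be a universal bundle on $C\times\MM_\La$, and set
$N=\P(\EE_x)\times_{\MM_\La}\P(\EE_y)$. The part of $\HH$ where $E$ is stable is a
$\mu_2$-gerbe over $N$. Let $N^\circ\sub N$ be the open subset where $E_{u,v}$ is also
stable. Then $p$ and $q$ induce smooth morphisms
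$$\MM_\La\xleftarrow{\ \ov{p}\ }N^\circ\xrightarrow{\ \ov{q}\ }\MM_{\La'},$$
and \eqref{BD-eq} descends to $N^\circ$. So for a half-density $\phi$ on
$\MM_{\La'}(k)$, the pull-back $\ov{q}^*\phi$ is a section of
$|\om_{\ov{p}}|\ot|\ov{p}^*\om|^{1/2}$. The Hecke operator is
$T\phi:=\ov{p}_*\ov{q}^*\phi$.

\begin{proof}[Proof of Theorem \ref{main-thm}]
{\bf Step 1}. {\it If $\phi$ is continuous, then $T\phi$ is everywhere finite and
continuous.}

Since $\MM_{\La'}(k)$ is compact, we have $|\phi|\le c\rho^{-1}$. By Lemma
\ref{domination-lem}, it is enough to treat $\phi=\rho^{-1}$. Each point of $\MM_\La$ has
a Zariski neighborhood $U$ that lifts to $\Bun_\La$, and over which
$N|_U\simeq U\times\P^1\times\P^1$ and $q^*\Th\simeq\om_p^{-1}=\OO(2,2)$. Then
\eqref{BD-eq} amounts to a nowhere vanishing top form $\eta$ on $U$, and for $t\in U(k)$
we have
$$T(\rho^{-1})(t)=|\eta(t)|^{1/2}\int_{(\P^1\times\P^1)(k)}\frac{1}{\max_i|s_{i,t}|},
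\qquad s_i=q^*\theta_i.$$
By Lemmas \ref{finite-lem} and \ref{order-lem}, Proposition \ref{integral-prop} applies
to this integral.

\medskip
\noindent
{\bf Step 2}. {\it Let $(E,u,v)\in\HH(k)$. If $E_{u,v}$ is good, then so is $E$.}

Choose $f:S\to\Bun_{\La'}$, $s$ and $\varphi$ showing that $E_{u,v}$ is good. Let
$\wt{S}=S\times_{\Bun_{\La'}}\HH$, with projections $r:\wt{S}\to S$ and
$h:\wt{S}\to\HH$. Then $r$ is a $\P^1\times\P^1$-bundle and $h$ is smooth. So $\wt{f}=ph$
makes $\wt{S}$ a chart of $\Bun_\La$, and it has a $k$-point $\wt{s}$ over $s$ with
$\wt{f}(\wt{s})\simeq E$. By \eqref{BD-eq},
$$r^*\bigl(|\om_f|\ot|f^*\om|^{1/2}\bigr)\simeq|\om_h|\ot|h^*q^*\om|^{1/2}
\simeq|\om_h|\ot|h^*\om_p|\ot|\wt{f}^*\om|^{1/2}
\simeq|\om_{\wt{f}}|\ot|\wt{f}^*\om|^{1/2}.$$
As $r$ is proper, $r^*\varphi$ is thus a nonnegative element of
$\SS(\wt{S}(k),D_{1/2})$, and it is positive at $\wt{s}$.

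To compute $I(r^*\varphi)$, note that the map $\wt{S}^{st}\to\MM_\La$ factors through a
smooth map $\wt{S}^{st}\to N$. By Lemma \ref{finite-lem}, $N\setminus N^\circ$ is finite
in each fiber over $\MM_\La$, so its preimage has measure zero in each fiber of
$\wt{S}^{st}\to\MM_\La$. The preimage of $N^\circ$ is
$S^{st}\times_{\MM_{\La'}}N^\circ$, because an isomorphism between stable bundles is
unique up to a scalar, and so identifies their projectivized fibers canonically.
Integrating first along the fibers over $N^\circ$, we get from Tonelli's theorem that
$$I(r^*\varphi)=T(I(\varphi))$$
at every point of $\MM_\La(k)$. Since $I(\varphi)$ is continuous, Step 1 shows that
$r^*\varphi$ is tame.

\medskip
\noindent
{\bf Step 3}. {\it Every $E\in\Bun_\La(k)$ is good.}

Let $\de(E)$ be the maximum of $2\deg A-\deg E$ over line subbundles $A\sub E_{\ov{k}}$.
It is odd, and is negative exactly when $E$ is stable, in which case $E$ is good. We
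argue by induction on $\de=\de(E)\ge 1$, for all determinants of odd degree at once.

The subbundle $A$ attaining the maximum is unique, hence defined over $k$. Set $B=E/A$,
so that $\de=\deg A-\deg B$. The pairs of $k$-rational lines $u\neq A_x$, $v\neq A_y$ form
an affine plane, and for each of them we have an extension
\begin{equation}\label{modification-eq}
0\to A(-x-y)\to E_{u,v}\to B\to 0.
\end{equation}
If $\de\ge 3$, this shows that $\de(E_{u,v})=\de-2$, so $E_{u,v}$ is good by induction.

If $\de=1$, then by $(*)$ the bundle $E_{u,v}$ is stable unless \eqref{modification-eq}
splits. A splitting of \eqref{modification-eq} gives a splitting $\sigma:B\to E$ with
$(u,v)=(\sigma(B)_x,\sigma(B)_y)$. The splittings of $E\to B$, if there are any, form an
affine space of dimension $h^0(AB^{-1})\le 1$, since $AB^{-1}$ has degree $1$. So the
pairs $(u,v)$ for which \eqref{modification-eq} splits lie on a line in the plane, and
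for any other pair $E_{u,v}$ is stable, hence good.

In both cases $E$ is good by Step 2.

\medskip

By Step 3 and Lemma \ref{reduction-lem}, every $\varphi$ as in the theorem is tame. So
$I(\varphi)$ converges absolutely everywhere, and is continuous by Lemma
\ref{domination-lem}. By \eqref{pi-I-eq}, this gives a continuous extension of each
density in the image of $\pi_\kappa$, which proves Conjecture A. A continuous section is
a bounded distribution, and a continuous half-density on the compact manifold
$\MM_\La(k)$ is square integrable. This proves Conjecture A'.
\end{proof}

\end{document}
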